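\documentclass{amsart}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bunity}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\e}[1]{\mathrm{e}^{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\sigma^{(-)}}
\newcommand{\spl}{\sigma^{(+)}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{span}

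\begin{document}

\title{A short proof of the characterization of tropical hemispaces by $(P,R)$-decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tropical hemispace is a tropically convex set with tropically convex complement. Katz, Nitica and Sergeev characterized these sets by means of generating points and rays subject to an extended rank-one condition. We give a short, self-contained proof of their theorem. With each vector we associate finitely many sets of indices, which the rank-one condition forces to be nested; this decides at once on which side the vector lies. The passage from convex sets to cones is made by one explicit formula. We also correct the description of the complement in a degenerate case.
\end{abstract}

\maketitle

\section{Introduction}

By {\em tropical algebra} we mean algebra over either of two isomorphic semifields: the {\em max-plus semifield} $(\R\cup\{-\infty\},\max,+)$ and the {\em max-times semifield} $([0,+\infty),\max,\times)$. Both are denoted by $\T$. Addition is written $\oplus$, multiplication is written by juxtaposition, and their neutral elements are $\bzero$ and $\bunity$. We put $\T_+:=\T\setminus\{\bzero\}$. Vectors of $\T^n$ are added, scaled and compared coordinate by coordinate, and $\bzero$ also stands for the null vector.

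The {\em segment} between $x,y\in\T^n$ consists of the points $\alpha x\oplus\beta y$ with $\alpha\oplus\beta=\bunity$. A set is {\em (tropically) convex} if it contains the segments between its points. This convexity goes back to Zimmermann~\cite{Zim}. It was later developed in idempotent analysis (Litvinov, Maslov and Shpiz~\cite{LMS}), under the name of $\mathbb{B}$-convexity (Briec and Horvath~\cite{BH04}), and in tropical geometry (Develin and Sturmfels~\cite{DS}).

A {\em hemispace} is a convex set whose complement is convex. Such sets are the separating objects of abstract convexity (see Van de Vel~\cite{VdV}). In $\T^n$, Briec and Horvath~\cite{BH08} showed that the closure of a hemispace is a closed halfspace. Katz, Nitica and Sergeev~\cite{KNS} then characterized all hemispaces, as the sets generated by certain points on the coordinate axes and certain rays in the coordinate planes, subject to a rank-one condition. Ehrmann, Higgins and Nitica~\cite{EHN} obtained a different description, in terms of faces of hyperplanes, taking~\cite{BH08} as their starting point. Allamigeon et al.~\cite{AFGKL} used the theorem of~\cite{KNS} to describe hemispaces by mixed strict and non-strict inequalities, and Loho and Skomra~\cite{LS} studied hemispaces over the signed tropical numbers.

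The purpose of this paper is to give a short proof of the main theorem of~\cite{KNS} (Theorem~4.23 there, Theorem~\ref{t:main} below). The original argument is, to our knowledge, the only one so far. It writes a hemispace as a union of sectors, merges their generators with the help of recessive elements, and lifts the result to a cone. For the converse, it derives a block structure of the matrix of coefficients, treats each block by a reflection argument, and reassembles the blocks. Our proof needs none of these constructions, and it relies on no outside result.

The idea is as follows. In the conical case, the data split the coordinates into two classes $I$ and $J$, and they define two cones $\cV^-$ and $\cV^+$ by generators. One has to show that each non-null vector $x$ lies in exactly one of them. Given $x$, the data tell us when a non-zero coordinate $i\in I$ ``dominates'' a coordinate $j\in J$. It is immediate from the generators that
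\begin{align*}
x\in\cV^- &\iff \text{every $j$ is dominated by some $i$},\\
x\notin\cV^+ &\iff \text{some $i$ dominates every $j$}.
\end{align*}
So we only have to exchange two quantifiers. The rank-one condition allows this, because it implies that the sets of coordinates dominated by the various $i$ are nested. To pass from convex sets to cones, we assign a direction to the hemispace in which its ray eventually stays.

Relations whose rows are nested are the classical {\em Ferrers relations} of Riguet~\cite{Rig}, also called biorders (Doignon, Ducamp and Falmagne~\cite{DDF}). Nested index sets occur in~\cite[Propositions~4.10 and~4.16]{KNS} too, but they are attached there to the matrix of coefficients and not to a vector. From~\cite{KNS} we keep the plan of reducing to cones, and the identity~\eqref{e:exchange} that shows the rank-one condition to be necessary. Lemma~\ref{l:test} is an instance of the usual test for membership in a tropical span (see, e.g., Butkovi\v{c}, Schneider and Sergeev~\cite{BSS}).

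One clause of the theorem needs a correction. The formula for the complement given in~\cite{KNS} omits some rays for certain degenerate data (Remark~\ref{r:degenerate}). We prove the characterization exactly as stated there, and we determine the complement for all data.

Section~\ref{s:prel} fixes the terminology. In Section~\ref{s:hemi} we lift hemispaces to cones (Subsection~\ref{ss:homog}), settle the conical case (Subsection~\ref{ss:conical}), and deduce the main theorem (Subsection~\ref{ss:main}). Numbered references to~\cite{KNS} follow the arXiv version.

\section{Preliminaries}\label{s:prel}

We write $[n]:=\{1,\dots,n\}$ and $\supp(x):=\{i\mid x_i\neq\bzero\}$, and we denote the complement of a set $\cC$ by $\complement\cC$. The unit vectors, in any dimension, are $\e{1},\e{2},\dots$, and vectors of $\T^{n+1}$ are written as pairs $(x,t)\in\T^n\times\T$.

\begin{definition}
A {\em cone} is a non-empty subset of $\T^n$ closed under addition and under multiplication by scalars. For $P,R\subseteq\T^n$, the cone $\cone(R)$ consists of all finite sums $\bigoplus_{r\in R}\mu_r r$, and the {\em convex hull} $\conv(P)$ consists of all finite sums $\bigoplus_{p\in P}\lambda_p p$ with $\bigoplus_p\lambda_p=\bunity$. In particular $\cone(\emptyset)=\{\bzero\}$ and $\conv(\emptyset)=\emptyset$. A {\em $(P,R)$-decomposition} of a set $\cC$ is a representation
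\[
\cC=\conv(P)\oplus\cone(R):=\{x\oplus y\mid x\in\conv(P),\ y\in\cone(R)\}.
\]
\end{definition}

\begin{definition}
Two convex sets that partition $\T^n$ form a {\em complementary pair of hemispaces}. Two cones with union $\T^n$ and intersection $\{\bzero\}$ form a {\em joined pair of conical hemispaces}, or {\em joined pair} for short. A joined pair is {\em non-trivial} if neither cone is $\{\bzero\}$.
\end{definition}

The {\em section} of a set $\cV\subseteq\T^{n+1}$ is $\{x\in\T^n\mid(x,\bunity)\in\cV\}$. The following facts are standard (compare~\cite{GK} and~\cite[Corollary~2.9]{KNS}).

\begin{lemma}\label{l:section}
\begin{enumerate}
\item[(i)] The section of a cone is convex, and the sections of a joined pair form a complementary pair of hemispaces.
\item[(ii)] The section of $\cone\bigl(\{(p,\bunity)\mid p\in P\}\cup\{(r,\bzero)\mid r\in R\}\bigr)$ is $\conv(P)\oplus\cone(R)$.
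\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\alpha\oplus\beta=\bunity$, then $\alpha(x,\bunity)\oplus\beta(y,\bunity)=(\alpha x\oplus\beta y,\bunity)$. Also, $(x,\bunity)$ is non-null, so it lies in exactly one cone of a joined pair.

(ii) The last coordinate of $\bigoplus_p\lambda_p(p,\bunity)\oplus\bigoplus_r\mu_r(r,\bzero)$ is $\bigoplus_p\lambda_p$.
\end{proof}

\section{Tropical hemispaces}\label{s:hemi}

\subsection{Homogenization of hemispaces}\label{ss:homog}

We first show that every complementary pair arises as in Lemma~\ref{l:section}(i).

\begin{proposition}\label{p:homog}
Let $(\cH_1,\cH_2)$ be a complementary pair of hemispaces in $\T^n$. For $k=1,2$ let
\begin{equation}\label{e:homog}
\cW_k:=\left\{(x,t)\in\T^{n+1}\mid (t\oplus\eps)^{-1}x\in\cH_k\text{ for all sufficiently small }\eps\in\T_+\right\}
\end{equation}
and $\cV_k:=\cW_k\cup\{\bzero\}$. Then $(\cV_1,\cV_2)$ is a joined pair with sections $\cH_1$ and $\cH_2$.
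\end{proposition}

\begin{proof}
Let $(x,s),(y,t)\in\cW_k$, and put $a:=s\oplus\eps$ and $b:=t\oplus\eps$. The point
\[
(s\oplus t\oplus\eps)^{-1}(x\oplus y)=(a\oplus b)^{-1}a\,(a^{-1}x)\oplus(a\oplus b)^{-1}b\,(b^{-1}y)
\]
is on the segment between $a^{-1}x$ and $b^{-1}y$, so it lies in $\cH_k$ for small $\eps$. Thus $\cW_k$ is closed under addition. It is closed under multiplication by $\lambda\in\T_+$ because $(\lambda t\oplus\eps)^{-1}\lambda x=(t\oplus\lambda^{-1}\eps)^{-1}x$. Hence $\cV_k$ is a cone.

The sets $\cW_1$ and $\cW_2$ are disjoint. For $t\neq\bzero$, the condition in~\eqref{e:homog} reads $t^{-1}x\in\cH_k$. This identifies the sections, and it leaves only the vectors $(x,\bzero)$ to be covered. If $\alpha\leq\beta\leq\gamma$ in $\T_+$, then $\beta x=\alpha x\oplus\beta\gamma^{-1}(\gamma x)$ is on the segment between $\alpha x$ and $\gamma x$. Therefore the two sets $\{\alpha\in\T_+\mid\alpha x\in\cH_k\}$, which partition $\T_+$, are intervals. One of them contains all sufficiently large $\alpha$, and $(x,\bzero)$ lies in the corresponding $\cW_k$.
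\end{proof}

\subsection{Generators of conical hemispaces}\label{ss:conical}

As in~\cite{KNS}, we adjoin to $\T$ a largest element $+\infty$, with $\lambda(+\infty)=(+\infty)\lambda=+\infty$ for $\lambda\neq\bzero$, and we read $\e{i}\oplus(+\infty)\e{j}$ as $\e{j}$. Sets of scalars are multiplied elementwise.

\begin{definition}\label{d:system}
A {\em system of cuts} $\sigma$ on $[n]$ consists of a partition of $[n]$ into non-empty sets $I$ and $J$ and, for each $i\in I$ and $j\in J$, a non-empty set $\sm_{ij}$ of the form $\{\lambda\in\T\mid\lambda\leq\sigma_{ij}\}$ or $\{\lambda\in\T\mid\lambda<\sigma_{ij}\}$, where $\sigma_{ij}\in\T\cup\{+\infty\}$. We put $\spl_{ij}:=(\T\cup\{+\infty\})\setminus\sm_{ij}$. The system satisfies the {\em rank-one condition} if
\begin{equation}\label{e:rankone}
\spl_{i_1j_2}\spl_{i_2j_1}\cap\sm_{i_1j_1}\sm_{i_2j_2}=\emptyset
\qquad\text{for all } i_1,i_2\in I \text{ and } j_1,j_2\in J.
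\end{equation}
\end{definition}

The sets allowed as $\sm_{ij}$ are exactly the subsets of $\T$ that contain $\bzero$ and are closed downwards (take the supremum as $\sigma_{ij}$). The condition in~\cite{KNS} comprises a second equality, which is~\eqref{e:rankone} with $j_1$ and $j_2$ interchanged.

A system of cuts defines two cones,
\[
\cV^{\pm}:=\cone\left\{\e{i}\oplus\lambda\e{j}\mid i\in I,\ j\in J,\ \lambda\in\sigma^{(\pm)}_{ij}\right\}.
\]
Taking $\lambda=\bzero$ and $\lambda=+\infty$, we see that $\e{i}\in\cV^-$ for $i\in I$ and $\e{j}\in\cV^+$ for $j\in J$. For $x\in\T^n$, let
\[
I(x):=I\cap\supp(x),\qquad J_i(x):=\left\{j\in J\mid x_jx_i^{-1}\in\sm_{ij}\right\}\quad\text{for }i\in I(x).
\]
In the language of the Introduction, $J_i(x)$ is the set of coordinates dominated by $i$.

\begin{lemma}\label{l:test}
For any system of cuts and any non-null $x\in\T^n$:
\begin{enumerate}
\item[(i)] $x\in\cV^-$ if and only if $\bigcup_{i\in I(x)}J_i(x)=J$;
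\item[(ii)] $x\in\cV^+$ if and only if $J_i(x)\neq J$ for all $i\in I(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A vector $x\in\cV^\pm$ is a finite sum of terms $\mu(\e{i}\oplus\lambda\e{j})$ with $\mu\in\T_+$ and $\lambda\in\sigma^{(\pm)}_{ij}$. Each term is at most $x$, and each non-zero coordinate of $x$ is attained by some term.

(i) Let $x\in\cV^-$ and $j\in J$. Every term has a non-zero coordinate in $I$, so $I(x)\neq\emptyset$. If $x_j=\bzero$, then $j$ lies in every $J_i(x)$. Otherwise, a term $\mu(\e{i}\oplus\lambda\e{j})$ attaining $x_j$ gives $x_j=\mu\lambda$ and $x_i\geq\mu$. Then $x_jx_i^{-1}\leq\lambda\in\sm_{ij}$, so $j\in J_i(x)$. Conversely, if for each $j\in J$ there is $i(j)\in I(x)$ with $j\in J_{i(j)}(x)$, then
\[
x=\bigoplus_{i\in I}x_i\e{i}\oplus\bigoplus_{j\in J}x_{i(j)}\left(\e{i(j)}\oplus x_jx_{i(j)}^{-1}\e{j}\right)\in\cV^-.
\]

(ii) Let $x\in\cV^+$ and $i\in I(x)$. A term $\mu(\e{i}\oplus\lambda\e{j})$ attaining $x_i$ has $\lambda\neq+\infty$, and it gives $x_i=\mu$ and $x_j\geq\mu\lambda$. Then $x_jx_i^{-1}\geq\lambda\in\spl_{ij}$, so $j\notin J_i(x)$. Conversely, if for each $i\in I(x)$ there is $j(i)\in J\setminus J_i(x)$, then
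\[
x=\bigoplus_{j\in J}x_j\e{j}\oplus\bigoplus_{i\in I(x)}x_i\left(\e{i}\oplus x_{j(i)}x_i^{-1}\e{j(i)}\right)\in\cV^+.\qedhere
\]
\end{proof}

The next theorem is~\cite[Theorem~4.7]{KNS}, together with the description of the complementary cone.

\begin{theorem}\label{t:conical}
The non-trivial joined pairs in $\T^n$ are exactly the pairs $(\cV^-,\cV^+)$ defined by systems of cuts on $[n]$ that satisfy the rank-one condition.
\end{theorem}

\begin{proof}
Sufficiency: Assume~\eqref{e:rankone} and let $x\neq\bzero$. The sets $J_i(x)$, $i\in I(x)$, are nested. Indeed, if there were $j_1\in J_{i_1}(x)\setminus J_{i_2}(x)$ and $j_2\in J_{i_2}(x)\setminus J_{i_1}(x)$, then the scalar
\[
(x_{j_2}x_{i_1}^{-1})(x_{j_1}x_{i_2}^{-1})=(x_{j_1}x_{i_1}^{-1})(x_{j_2}x_{i_2}^{-1})
\]
would lie in the intersection in~\eqref{e:rankone}. Since $J\neq\emptyset$, a finite nested family of sets has union $J$ if and only if one of its members is $J$. By Lemma~\ref{l:test}, this says that $x\in\cV^-$ if and only if $x\notin\cV^+$. So $(\cV^-,\cV^+)$ is a joined pair. It is non-trivial, as both cones contain unit vectors.

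Necessity: Given a non-trivial joined pair $(\cV_1,\cV_2)$, define
\begin{equation}\label{e:recover}
I:=\{i\mid\e{i}\in\cV_1\},\qquad J:=\{j\mid\e{j}\in\cV_2\},\qquad
\sm_{ij}:=\{\lambda\in\T\mid\e{i}\oplus\lambda\e{j}\in\cV_1\}
\end{equation}
for $i\in I$ and $j\in J$. Both $I$ and $J$ are non-empty, since a cone containing all unit vectors is $\T^n$. We have $\bzero\in\sm_{ij}$. The complementary set $\spl_{ij}$ consists of the $\lambda\in\T\cup\{+\infty\}$ with $\e{i}\oplus\lambda\e{j}\in\cV_2$, and it is closed upwards because $\cV_2$ is closed under adding multiples of $\e{j}$. So~\eqref{e:recover} is a system of cuts, with $\cV^-\subseteq\cV_1$ and $\cV^+\subseteq\cV_2$.

Suppose that~\eqref{e:rankone} fails, say $\beta_1\beta_2=\gamma_1\gamma_2$ with $\beta_1\in\spl_{i_1j_2}$, $\beta_2\in\spl_{i_2j_1}$, $\gamma_1\in\sm_{i_1j_1}$ and $\gamma_2\in\sm_{i_2j_2}$. The left-hand side is not $\bzero$ and the right-hand side is not $+\infty$, so all four scalars are in $\T_+$. With $\mu:=\gamma_1\beta_2^{-1}=\beta_1\gamma_2^{-1}$, the vector
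\begin{equation}\label{e:exchange}
(\e{i_1}\oplus\gamma_1\e{j_1})\oplus\mu(\e{i_2}\oplus\gamma_2\e{j_2})
=(\e{i_1}\oplus\beta_1\e{j_2})\oplus\mu(\e{i_2}\oplus\beta_2\e{j_1})
\end{equation}
is a non-null element of $\cV_1\cap\cV_2$, which is impossible. Thus~\eqref{e:rankone} holds, and $\cV^-\cup\cV^+=\T^n$ by the first part of the proof. As $\cV_1\cap\cV_2=\{\bzero\}$, both inclusions $\cV^-\subseteq\cV_1$ and $\cV^+\subseteq\cV_2$ are equalities.
\end{proof}

\begin{example}
Consider the data of~\cite[Example~4.18]{KNS}: $I=\{1,2\}$, $J=\{3,4\}$, $\sm_{13}=\sm_{24}=\{\lambda\mid\lambda\leq\bunity\}$, $\sm_{14}=\T$ and $\sm_{23}=\{\bzero\}$. Here $J_2(x)\subseteq J_1(x)$ whenever both sets are defined. A non-null vector $x$ lies in $\cV^-$ when $J_1(x)=J$, that is, $x_1\neq\bzero$ and $x_3\leq x_1$, or when $J_2(x)=J$, that is, $x_2\neq\bzero$, $x_3=\bzero$ and $x_4\leq x_2$. In all other cases it lies in $\cV^+$.
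\end{example}

\subsection{$(P,R)$-decompositions of general hemispaces}\label{ss:main}

A system of cuts on $[n+1]$ with $n+1\in I$ defines the following subsets of $\T^n$:
\begin{align*}
P^{\pm}&:=\left\{\lambda\e{j}\mid j\in J,\ \lambda\in\sigma^{(\pm)}_{n+1,j},\ \lambda\neq+\infty\right\},\\
R^{\pm}&:=\left\{\e{i}\oplus\lambda\e{j}\mid i\in I\setminus\{n+1\},\ j\in J,\ \lambda\in\sigma^{(\pm)}_{ij}\right\},\\
\cH^{\pm}&:=\conv(P^{\pm})\oplus\cone(R^{\pm}).
\end{align*}
The sets $\cH^\pm$ are convex by Lemma~\ref{l:section}. To keep track of the degenerate case, we put
\[
K:=\{j\in J\mid\sm_{n+1,j}=\T\}\ \text{ if } I=\{n+1\},\qquad K:=\emptyset\ \text{ otherwise}.
\]

\begin{theorem}\label{t:main}
A non-empty proper convex subset $\cH$ of $\T^n$ is a hemispace if and only if there is a system of cuts on $[n+1]$, with $n+1\in I$ and satisfying the rank-one condition, such that $\cH=\cH^-$ if $\bzero\in\cH$, and $\cH=\cH^+$ otherwise. The system can always be chosen with $K=\emptyset$.

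Moreover, for every system of cuts on $[n+1]$ with $n+1\in I$ that satisfies the rank-one condition,
\begin{equation}\label{e:complement}
\complement\cH^-=\cH^+\oplus\cone\{\e{k}\mid k\in K\}.
\end{equation}
In particular, $\cH^-$ and $\cH^+$ are complements of each other whenever $K=\emptyset$.
\end{theorem}

\begin{proof}
We begin with~\eqref{e:complement}. The generators of the cone $\cV^-\subseteq\T^{n+1}$ are the vectors $(p,\bunity)$ and $(r,\bzero)$ with $p\in P^-$ and $r\in R^-$. Those of $\cV^+$ are obtained in the same way from $P^+$ and $R^+$, together with the vectors $\e{n+1}\oplus(+\infty)\e{j}=\e{j}$ for $j\in J$. By Theorem~\ref{t:conical} and Lemma~\ref{l:section}, the sections
\[
\cH^-\qquad\text{and}\qquad\cH^+\oplus\cone\{\e{j}\mid j\in J\}
\]
of $\cV^-$ and $\cV^+$ form a complementary pair of hemispaces. The vectors $\e{j}$ with $j\notin K$ are redundant here. Indeed, if $I\neq\{n+1\}$, then $\e{j}\in R^+$. Otherwise, given $x\in\cH^+$ and $\mu\in\T$, there is $\lambda\in\spl_{n+1,j}\cap\T_+$ with $\lambda\geq\mu$. Then $x\oplus\mu\e{j}=x\oplus\mu\lambda^{-1}(\lambda\e{j})$ is on the segment between $x$ and $\lambda\e{j}\in P^+$, so it lies in $\cH^+$. This proves~\eqref{e:complement}.

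Sufficiency: We have just seen that $\cH^-$ is a hemispace, and that so is $\cH^+$ if $K=\emptyset$. If $K\neq\emptyset$, then $R^+=\emptyset$ and all vectors of $\cH^+$ vanish on $K$, so~\eqref{e:complement} gives
\[
\complement\cH^+=\cH^-\cup\{x\mid x_k\neq\bzero\text{ for some }k\in K\}.
\]
This union is convex, because $\cH^-$ is convex and $\alpha x\oplus\beta y$, with $\alpha,\beta\in\T_+$, lies in the second set as soon as $x$ or $y$ does. So $\cH^+$ is again a hemispace.

Necessity: Let $\cH_1$ be whichever of $\cH$ and $\complement\cH$ contains $\bzero$, and let $\cH_2$ be the other one. The joined pair $(\cV_1,\cV_2)$ of Proposition~\ref{p:homog} is non-trivial, since its sections $\cH_1$ and $\cH_2$ are non-empty. By Theorem~\ref{t:conical} it equals $(\cV^-,\cV^+)$ for a system of cuts on $[n+1]$ satisfying the rank-one condition. We have $n+1\in I$, because $\bzero\in\cH_1$ means $\e{n+1}\in\cV_1$. If $j\in J$, then $\e{j}\in\cV_2$, so~\eqref{e:homog} shows that $\lambda\e{j}\in\cH_2$ for large $\lambda\in\T$. For such $\lambda$ we have $\e{n+1}\oplus\lambda\e{j}\notin\cV^-$, whence $\sm_{n+1,j}\neq\T$. Thus $K=\emptyset$, and the first part of the proof gives $\cH_1=\cH^-$ and $\cH_2=\cH^+$.
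\end{proof}

\begin{remark}\label{r:degenerate}
The last assertion of~\cite[Theorem~4.23]{KNS} is that $\cH^-$ and $\cH^+$ are complementary, with no restriction on $K$. The restriction is needed. In the max-times semifield take $n=2$, $I=\{3\}$, $J=\{1,2\}$, $\sm_{31}=[0,1]$ and $\sm_{32}=[0,+\infty)$. The rank-one condition holds, as it always does when $I$ is a singleton. But
\[
\cH^-=\{x\mid x_1\leq1\},\qquad\cH^+=\{x\mid x_1>1,\ x_2=0\},
\]
and the point $(2,1)$ is in neither set. Here $K=\{2\}$, and~\eqref{e:complement} supplies the missing ray.
\end{remark}

\begin{remark}
The completeness of the real line was used only to name the endpoints $\sigma_{ij}$. If $\sm_{ij}$ is allowed to be any downward closed set containing $\bzero$, then all the statements and proofs above remain valid over every totally ordered commutative semifield in which $\oplus$ is the maximum.
\end{remark}

\end{document}
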